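\documentclass[11pt]{amsart}

\swapnumbers
\usepackage{amssymb,amsfonts}

\title{Universality and undecidability of coherence for weak $n$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\dfn}{\textbf}
\newcommand{\ra}{\rightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Occ}{Occ}

\begin{document}

\begin{abstract}
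We show that the coherence cells of a weak $n$-category can carry an
arbitrary finite homotopy type, even when no identity cells are
involved.  Our main result gives a $4$-computad with twenty generators,
all of round shape, such that every finite complex is a space of
$4$-cells in the $(\infty,4)$-$\Theta$-space which it freely generates.
It follows that no algorithm decides which diagrams of interchange
cells commute in a free weak $5$-category.  For round computads, neither
dimension can be lowered.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the question of which diagrams commute in a weak
$n$-category.  We use Rezk's $\Theta$-spaces \cite{Rez10} as our model,
and we ask the question in its universal form.

A \dfn{computad} (or polygraph) $P$ is a list of generating cells with
prescribed sources and targets.  It generates a strict higher category
$\St(P)$, and also a weak one $F(P)$.  We say that $P$ is
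\dfn{coherent} if the comparison functor $F(P)\ra \St(P)$ is an
equivalence.  This means that every pasting diagram made from the
generators has a contractible space of composites.

Not every computad is coherent.  A $2$-cell from an identity to itself
generates the configuration spaces of the plane, as in the
Eckmann--Hilton argument.  It is natural to hope that identities are the
only source of trouble, and this hope lies behind both the known
pasting theorems and Simpson's conjecture on weak units \cite{Sim98}.
The way to exclude identities completely is to ask that $P$ be
\dfn{round}: the source and the target of each generator should have
the shape of a ball, no interior part of which is left idle
\eqref{subsec:round}.  These are the regular polygraphs of Henry
\cite{Hen18}.  We will see that the hope fails, in two senses.
\begin{enumerate}
\item The space of composites of a diagram of round cells can be any
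  finite connected complex.
\item There is no algorithm which recognizes the commutative diagrams
  of coherence cells between such composites.
\end{enumerate}

\subsection{Informal description of the example}
\label{subsec:informal}

Think of a $3$-cell as a heap of flat pieces lying on top of one
another.  A generating $4$-cell rewrites a small group of adjacent
pieces.  Two rewrites of disjoint groups can be performed in either
order, and the interchange law identifies the two results.  Three
rewrites can be performed in six orders, and the interchanges between
these form a hexagon.  The hexagon commutes if all three rewrites can
be performed at once.

To perform several rewrites at once, we must be able to squeeze each of
the groups into a single piece and still have a heap.  That is, the
relation ``lies below'' must remain acyclic.  Now arrange the pieces
around a circle, like the interlocking flaps of a cardboard box.  It
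can then happen that any two of three groups can be squeezed, but that
squeezing all three closes up a cycle.  In this case the hexagon is
not filled, and the space of composites is a circle.

The general example is a stack of such rings.  Each ring forbids one
combination of events, and with enough rings we can forbid exactly the
non-faces of a given simplicial complex.

\subsection{The main results}

If $x$ and $y$ are parallel $3$-cells of an $(\infty,4)$-category $X$,
we write $X(x,y)$ for the space of $4$-cells from $x$ to $y$.

\begin{thm}\label{thm:universal}
There is a round $4$-computad $U$ with twenty generators which has the
following property.  For every finite simplicial complex $K$ there are
parallel $3$-cells $x$ and $y$, computable from $K$, such that
\[
F(U)(x,y)\simeq K.
\]
\end{thm}

The computad $U$ is written out in \eqref{subsec:generators}.  The
dimension is the least possible, since round computads of dimension at
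most $3$ are coherent \eqref{thm:dim-three}.

By a \dfn{weak $n$-category} we mean an $(n,n)$-$\Theta$-space.  The
$n$-cells between two given $(n-1)$-cells then form a set, and it makes
sense to ask whether two of them are equal.

\begin{thm}\label{thm:undecidable}
\mbox{}
\begin{enumerate}
\item For $n\leq 4$, the free weak $n$-category on a round $n$-computad
  $P$ is the free strict $n$-category on $P$.
\item The free weak $5$-category on $U$ has a pair of parallel
  $3$-cells $x,y$ for which no algorithm decides whether a given
  diagram of interchanges between $4$-cells $x\ra y$ commutes.
\item No algorithm decides, given parallel $3$-cells $x,y$ of the free
  weak $5$-category on $U$, whether all such diagrams commute.
\end{enumerate}
\end{thm}

Makkai \cite{Mak05} proved that the word problem is solvable in free
strict $n$-categories on finite computads, for all $n$.  Thus, for weak
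$n$-categories on finite round computads, the word problem is solvable
for $n\leq4$ and unsolvable for $n=5$.  Suspension gives unsolvable
examples for all $n>5$.  We do not settle the word problem for
computads which are not round when $n=3$ or $4$.  The case $n=3$
includes the problem for braided monoidal categories studied by
Delpeuch and Vicary \cite{DV21}.

Our calculations depend on the fact that Rezk's models are cartesian.
This allows us to compute a free $(\infty,n)$-category from a
simplicial object of free $(\infty,n-1)$-categories
\eqref{prop:resolution}.

\subsection{The relationship with earlier work}

Power \cite{Pow90} proved the pasting theorem for strict $2$-categories,
and Hackney, Ozornova, Riehl and Rovelli \cite{HORR23} proved it for
$(\infty,2)$-categories.  Campion \cite{Cam23} proved a pasting theorem
in all dimensions under a loop-freeness hypothesis.  Chanavat
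\cite{Cha26} extended it to a larger class, which includes all regular
$3$-polygraphs.  Thus \eqref{thm:dim-three} is not new; we give a short
proof because our example is computed by the same method.  Theorem
\ref{thm:universal} shows that the pasting theorem does not extend to
regular $4$-polygraphs.

Forest \cite{For22} observed that two rewrites may be possible in
either order without being possible at once, and Hadzihasanovic
\cite{Had24} has examples of this kind among regular $4$-dimensional
shapes.  These are statements about the \emph{set} of composites, and
can be seen in strict categories.  The higher homotopy which we find
cannot.

The complex which we use to compute is a version of the Squier complex
of a rewriting system \cite{SOK94,GS97}.  Its mapping spaces are
described by the necklaces of Dugger and Spivak \cite{DS11}, which here
reduce to Ziemia\'nski's cube chains \cite{Zie20}.  The idea of obtaining
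every finite complex as a space of schedules is also Ziemia\'nski's
\cite{Zie16}, who did this for concurrent programs with semaphores.
What is new here is that the necessary exclusions can be produced by
the interchange law alone, in a fixed dimension, using round cells.

\subsection{What does this say about strictification?}

Simpson's conjecture proposes that associativity and interchange can be
made strict, provided that identities are allowed to be weak.  Henry
\cite{Hen18} proved this for $\infty$-groupoids, in a form in which only
round diagrams are composed.  Chanavat and Hadzihasanovic \cite{CH25}
prove a theorem of the same kind for their diagrammatic model of
$(\infty,n)$-categories.

The hexagon of \eqref{subsec:informal} is an obstruction to such
results for Rezk's model.  It is made entirely of interchanges between
round cells, and it does not commute.  The statement we prove is that
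some round diagram in a weak $5$-category does not extend over the
strict category which the diagram generates \eqref{cor:hexagon}.  We do
not construct a comparison with any particular semistrict theory.

\section{Free weak $n$-categories}

\subsection{Enriched categories}

We use the language of $\infty$-categories \cite{Lur09}, and write $\Sp$
for the $\infty$-category of spaces.  Call an $\infty$-category $\cV$
\dfn{cartesian} if it is presentable and cartesian closed.  Call a
functor between two such \dfn{cartesian} if it preserves colimits and
finite products.  Let $\Cat(\cV)$ denote the $\infty$-category of
(complete) $\cV$-enriched $\infty$-categories.  We need the following
facts, for which see \cite[\S5]{GH15}.
\begin{enumerate}
\item[(E1)] If $\cV$ is cartesian, so is $\Cat(\cV)$.
\item[(E2)] A cartesian functor $\phi$ induces a cartesian functor
  $\phi_*$ on enriched categories, compatibly with composition and with
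  adjunctions.  It is computed by applying $\phi$ to mapping objects and
  then completing, and completion is fully faithful and essentially
  surjective.  Thus every object of $\phi_*X$ is equivalent to one
  coming from $X$, and $(\phi_*X)(a,b)\simeq\phi(X(a,b))$.
\item[(E3)] For $A$ in $\cV$ there is an enriched category $\Sigma A$,
  such that a map $\Sigma A\ra X$ is a pair of objects $a,b$ together
  with a map $A\ra X(a,b)$.  The functor $\Sigma$ preserves connected
  colimits, and $\phi_*\Sigma\simeq\Sigma\phi$.
\end{enumerate}
We write $\Cat^n(\cV)$ for the $n$-fold iterate, and continue to write
$\phi_*$ for the iterated functor.  If $a,b$ are parallel $(j-1)$-cells
of $X$ in $\Cat^n(\cV)$, then $X(a,b)$ denotes the iterated mapping
object, which lies in $\Cat^{n-j}(\cV)$.

By \cite{BR13,BR20,Hau15}, $\Cat^n(\Sp)$ is the $\infty$-category of
$(\infty,n)$-$\Theta$-spaces, and $\Cat^n(\Set)$ is that of weak
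$n$-categories.  In the terms of \cite{Rez10}, (E1) corresponds to the
main theorem and $\Sigma$ to the functor $V[1]$.  The $n$-cell and its
boundary are $O_n=\Sigma^n1$ and $\partial O_n=\Sigma^n\varnothing$.

\subsection{Computads}

A $0$-computad is a set.  An \dfn{$n$-computad} $P$ consists of an
$(n-1)$-computad $P_{<n}$ and a set $P_n$ of \dfn{$n$-generators}, each
$g\in P_n$ being equipped with parallel $(n-1)$-cells $s(g)$ and $t(g)$
of $\St(P_{<n})$.  The strict $n$-category $\St(P)$ is obtained from
$\St(P_{<n})$ by freely attaching these cells.

Counting generators shows that the only invertible cells of $\St(P)$
are identities.  That is, $\St(P)$ is rigid, and so its discrete nerve
is an $(\infty,n)$-$\Theta$-space \cite[\S11]{Rez10}.  We use the same
notation for the nerve.

We define $F(P)$ and the notion of coherence together, by induction.
Every $0$-computad is coherent, with $F(P)=P$.  If $P_{<n}$ is coherent,
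let $F(P)$ be the pushout in $\Cat^n(\Sp)$ of
\[
\St(P_{<n})\leftarrow\coprod_{P_n}\partial O_n\ra\coprod_{P_n}O_n ,
\]
and call $P$ \dfn{coherent} if $F(P)\ra\St(P)$ is an equivalence.  Thus
$F(P)$ is built from the empty category by attaching one cell for each
generator.  For $n'\geq n$, the \dfn{free weak $n'$-category} on $P$ is
the reflection of $F(P)$ into $\Cat^{n'}(\Set)$.

It is standard that $1$-computads are coherent: the $\infty$-category
freely generated by a graph is its category of paths.

\subsection{Schemes}

A \dfn{scheme} is a finite connected directed graph with no directed
cycles, having exactly one source and one sink, and embedded in a
vertical strip with the source on the left edge and the sink on the
right edge.  (We also allow a single vertex.)  Each bounded face of a
scheme lies between an upper and a lower directed path.

Let $P$ be a $2$-computad in which the source and target of each
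$2$-generator are paths of positive length.  By Power's theorem
\cite{Pow90} (see also \cite{GS97}), the $2$-cells of $\St(P)$
correspond bijectively to isotopy classes of schemes whose vertices,
edges and bounded faces are compatibly labelled by generators.
Composition corresponds to gluing.  Schemes have no non-trivial
automorphisms, so we may speak of the faces of a $2$-cell.

\subsection{Round computads}
\label{subsec:round}

A $1$-cell is \dfn{round} if it is a path of positive length.  A
$2$-cell is \dfn{round} if its scheme, with the bounded faces filled in,
is a closed disk.  A \dfn{subdisk} of a scheme is a union of closed
faces which is itself a round scheme.

A $3$-generator with round source and target acts on a scheme by
replacing a subdisk.  A composite of such moves is a \dfn{round}
$3$-cell if its source and target are round, and each vertex, edge and
face in the interior of its source lies in the interior of one of the
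subdisks which get replaced.

A computad of dimension at most $4$ is \dfn{round} if every generator of
dimension at least $2$ has round source and target.

The following observation is the reason that roundness is useful.

\begin{lemma}\label{lemma:erase}
Given a family of subdisks of a scheme, no two of which share a face,
erasing their interiors produces a scheme, in which each of the
subdisks has become a single face.
\end{lemma}
\begin{proof}
The boundary of one subdisk cannot meet the interior of another, since
the two would then share a face.  So the boundaries survive, and each
interior becomes one face.  The new graph is a subgraph of the old, and
so has no directed cycles.  Suppose a surviving vertex loses an
incoming edge.  Then it lies on the boundary of the subdisk containing
that edge, and is not the source of this subdisk.  It therefore keeps
an incoming edge along the boundary.  The same holds for outgoing
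edges.  Thus there are no new sources or sinks, and in particular the
graph is still connected.
\end{proof}

\section{The Squier complex}

In this section we reduce the calculation of $F(P)$ to a calculation
with computads of one dimension lower.

\subsection{The computads $P^{(k)}$}

Let $P$ be an $n$-computad with $n\geq2$.  For $k\geq0$, let $P^{(k)}$
be the $(n-1)$-computad obtained from $P_{<n}$ by adding, for each
$g\in P_n$, new $(n-1)$-generators $g^1,\dots,g^k$ parallel to $s(g)$
and $t(g)$.  We think of $g^j$ as ``$g$, being applied during the $j$th
of $k$ time intervals''.

A map $\delta\colon[l]\ra[k]$ in $\Delta$ induces a functor
$\St(P^{(k)})\ra\St(P^{(l)})$, which fixes $P_{<n}$ and sends
\[
g^j\mapsto
\begin{cases}
t(g) & \text{if $j\leq\delta(0)$,}\\
g^i & \text{if $\delta(i-1)<j\leq\delta(i)$,}\\
s(g) & \text{if $j>\delta(l)$.}
\end{cases}
\]
Thus $s(g),g^1,\dots,g^k,t(g)$ behave as the $k$-simplices of
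$\Delta^1$.  If $P$ is round and $n\leq4$, then each $P^{(k)}$ is round.

\subsection{The simplicial sets $S_P(a,b)$}

For parallel $(n-2)$-cells $a,b$ of $\St(P)$, the \dfn{Squier complex}
$S_P(a,b)$ is the simplicial set whose $k$-simplices are the
$(n-1)$-cells from $a$ to $b$ in $\St(P^{(k)})$.  We call its edges
\dfn{steps}.  A step is a way of applying several $n$-generators at
once.

Let $\cP$ be the $\infty$-category of simplicial spaces, and let
$L\colon\cP\ra\Cat(\Sp)$ be the localization onto complete Segal spaces.
For a simplicial set $S$, the $\infty$-category $LS$ is the one
presented by $S$ in the Joyal model structure \cite{JT07}.  Its homotopy
category $hS$ is generated by the edges of $S$, with relations given by
the $2$-simplices.

\begin{prop}\label{prop:resolution}
Let $P$ be an $n$-computad with $n\geq2$, and suppose that $P^{(k)}$ is
coherent for all $k\geq0$.
\begin{enumerate}
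\item For $S=S_P(a,b)$, the functor $F(P)(a,b)\ra\St(P)(a,b)$ is
  equivalent to $LS\ra hS$.
\item The free weak $n$-category on $P$ is $\St(P)$.
\item If all mapping spaces of all the $LS_P(a,b)$ are discrete, then
  $P$ is coherent.
\end{enumerate}
\end{prop}
\begin{proof}
The functors $\const\colon\Sp\ra\cP$ and $\ev_k\colon\cP\ra\Sp$ are
cartesian.  So is $L$, by \cite{Rez01}.  Let $X$ be the pushout in
$\Cat^{n-1}(\cP)$ of
\[
\const_*\St(P_{<n})\leftarrow\coprod_{P_n}\Sigma^{n-1}\partial\Delta^1
\ra\coprod_{P_n}\Sigma^{n-1}\Delta^1 .
\]
Since $L_*\Sigma^{n-1}\Delta^1\simeq O_n$, we have $L_*X\simeq F(P)$.
The set $\ev_k\Delta^1$ is obtained from $\ev_k\partial\Delta^1$ by adding
$k$ points.  Therefore $(\ev_k)_*X$ is obtained from
$\St(P_{<n})\simeq F(P^{(0)})$ by attaching $k$ cells of dimension $n-1$
for each $g$.  That is, $(\ev_k)_*X\simeq F(P^{(k)})$.

Now form the same pushout using $(n-1)$-fold \emph{strict} enrichment in
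simplicial sets, and call it $X'$.  The analogues of (E1)--(E3) for
strict enrichment show that $(\ev_k)_*X'=\St(P^{(k)})$, so that
$X'(a,b)=S_P(a,b)$.  They also show that $h_*X'=\St(P)$, since $h$
preserves colimits and finite products.

Regard $X'$ as an object of $\Cat^{n-1}(\cP)$.  There is a canonical
map $\xi\colon X\ra X'$, and $(\ev_k)_*\xi$ is the comparison functor
for $P^{(k)}$, which is an equivalence by hypothesis.  As $(\ev_0)_*$ is
right adjoint to $\const_*$, the objects $X$ and $(\ev_0)_*X$ have the
same spaces of cells in dimensions at most $n-2$, and likewise for $X'$.
So $\xi$ is an equivalence on these spaces.  By (E2), each map
$X(a,b)\ra X'(a,b)$ is an equivalence in every simplicial degree.  Hence
$\xi$ is an equivalence.

We conclude that $F(P)\ra\St(P)$ is the map $L_*X'\ra h_*X'$.  By (E2)
this gives (1).  It also shows that, up to equivalence, the cells of
dimension less than $n$ on both sides are those of $X'$.  Statement (3)
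follows.  So does (2), since reflection into $\Cat^n(\Set)$ replaces
each $LS$ by $hS$.
\end{proof}

\section{Simplicial sets of cubical type}

The Squier complexes which we will meet are triangulated cube
complexes.  We describe their mapping spaces here.

\subsection{Cubical type}

A simplicial set $S$ is of \dfn{cubical type} if each $k$-simplex $z$ is
equipped with a finite set $\Occ(z)$ of \dfn{occurrences} and a function
$\ell_z\colon\Occ(z)\ra\{1,\dots,k\}$, such that the following hold.
\begin{enumerate}
\item[(C1)] For $\delta\colon[l]\ra[k]$, the set $\Occ(\delta^*z)$ is
  identified, functorially in $\delta$, with the set of $o\in\Occ(z)$
  such that $\delta(0)<\ell_z(o)\leq\delta(l)$.  The new label of $o$ is
  the number $i$ with $\delta(i-1)<\ell_z(o)\leq\delta(i)$.
\item[(C2)] For each edge $e$ and each $k\geq1$, the rule
  $z\mapsto\ell_z$ is a bijection from the $k$-simplices with long edge
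  $e$ to the functions $\Occ(e)\ra\{1,\dots,k\}$.
\item[(C3)] An edge with no occurrences is degenerate.
\end{enumerate}
It follows that $z$ is non-degenerate if and only if $\ell_z$ is
surjective.  Thus the non-degenerate simplices with long edge $e$
correspond to ordered partitions of $\Occ(e)$ into non-empty blocks.

\subsection{Chains}

Let $x,y$ be vertices of such an $S$.  A \dfn{chain} from $x$ to $y$ is
a directed path $c=(e_1,\dots,e_r)$ of non-degenerate edges.  We set
$\Occ(c)=\coprod_i\Occ(e_i)$.

Choose an ordered partition of each $\Occ(e_i)$, and replace $e_i$ by
the spine of the corresponding simplex.  This produces a new chain
$c'$, and we call the choice a \dfn{refinement} $c\ra c'$.  A refinement
determines a bijection $\Occ(c)\cong\Occ(c')$.  Chains and refinements
form a category $\Ch(x,y)$.

\begin{prop}\label{prop:chains}
If $S$ is of cubical type, then the mapping space $LS(x,y)$ is
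equivalent to the nerve of $\Ch(x,y)$.
\end{prop}
\begin{proof}
The mapping space is computed by $\mathfrak{C}[S](x,y)$
\cite[\S2.2]{Lur09}.  By \cite[\S4]{DS11}, a $q$-simplex of this
simplicial set is uniquely represented by the following data: a
necklace $T$ of non-degenerate simplices of $S$, joined end to end from
$x$ to $y$; and a flag $T^0\subseteq\dots\subseteq T^q$, where $T^0$ is
the set of joints of $T$ and $T^q$ is the set of all its vertices.  The
faces are given by omitting a term of the flag.  When $T^0$ is omitted
the necklace is cut at the vertices of $T^1$, and when $T^q$ is omitted
it is restricted to the vertices of $T^{q-1}$.

In our case, the necklace is the same as the chain $c_0$ of its long
edges together with a refinement $c_0\ra c_q$.  The flag is the same as
a factorization $c_0\ra c_1\ra\dots\ra c_q$.  Faces of non-degenerate
simplices are non-degenerate, and so the simplicial operators agree
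with those of the nerve.
\end{proof}

\subsection{Schedules}

Let $G$ be a finite set.  A point $\tau\in\R^G$ determines an ordered
partition of $G$, whose blocks are the level sets of $\tau$ in
increasing order.  If $W$ is a set of ordered partitions of $G$, let
$\Omega(W)\subseteq\R^G$ be the set of points whose partition lies in
$W$.  We call these points \dfn{schedules}.

\begin{lemma}\label{lemma:schedules}
If $W$ is closed under refinement, then $\Omega(W)$ is open, and is
homotopy equivalent to the nerve of the poset $W$.
\end{lemma}
\begin{proof}
Give $W$ the topology whose open sets are those closed under
refinement.  The smallest neighborhood of $\pi\in W$ is contractible.
Its preimage in $\Omega(W)$ is defined by the inequalities
$\tau_o<\tau_{o'}$ for $o$ in an earlier block of $\pi$ than $o'$, and so
is open, convex and non-empty.  By \cite{McC66}, both $\Omega(W)$ and
the nerve of $W$ map to the finite space $W$ by weak equivalences.
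\end{proof}

\section{Coherence in dimensions at most three}

\begin{thm}[cf.\ \cite{HORR23,Cha26}]\label{thm:dim-three}
Round computads of dimension at most $3$ are coherent.
\end{thm}

We use induction on the dimension $n$, and may assume that $n$ is $2$ or
$3$.  Let $P$ be a round $n$-computad and $S=S_P(a,b)$.  By
\eqref{prop:resolution}, it is enough to show that the mapping spaces of
$LS$ are discrete.

The simplices of $S$ are words if $n=2$, and labelled schemes if $n=3$.
We refer to their letters, or to their faces, as \dfn{atoms}.  Taking
the occurrences to be the atoms labelled by some $g^j$, with $\ell=j$,
we see that $S$ is of cubical type.

\subsection{Dependence}

In a step $e$, each occurrence of $g^1$ \dfn{consumes} the atoms of a
copy of $s(g)$ in the source of $e$, and \dfn{creates} those of a copy
of $t(g)$ in the target.  All other atoms are carried over unchanged.
For occurrences $o,o'$ in a chain, write $o\prec o'$ if some atom created
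by $o$ is carried along until it is consumed by $o'$.  Refinement
preserves and reflects this relation.  In particular, there are no
relations between occurrences in the same step.

\begin{lemma}\label{lemma:merge}
Let $e,e'$ be consecutive steps, with no relation $o\prec o'$ between
their occurrences.  Then there is a unique $2$-simplex with spine
$(e,e')$.
\end{lemma}
\begin{proof}
Let $y$ be the common vertex, and suppose that $n=3$.  The step $e$ is
obtained from $y$ by erasing the interiors of a family of subdisks,
which are copies of various $t(g)$.  Likewise $e'$ is obtained by
erasing copies of various $s(g')$.  By hypothesis no two of these
subdisks share a face.  By \eqref{lemma:erase} we may erase all of them,
and label the new faces $g^1$ and $(g')^2$ respectively.  This gives a
$2$-simplex with the required spine, and any such $2$-simplex must be
obtained from $y$ in this way.  For $n=2$ the argument is the same,
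using disjoint non-empty subwords.
\end{proof}

\begin{proof}[Proof of \eqref{thm:dim-three}]
By \eqref{prop:chains}, we must show that each component $C$ of
$\Ch(x,y)$ is contractible.  The sets $(\Occ(c),\prec)$ for $c\in C$ are
all isomorphic to a fixed $(G,\prec)$.  Let $\widetilde C$ be the
category of chains $c\in C$ equipped with such an isomorphism.  Then
$\widetilde C\ra C$ is a covering.

Let $W$ be the poset of ordered partitions of $G$ in which $o\prec o'$
implies that $o$ lies in a strictly earlier block than $o'$.  The set
$\Omega(W)$ is convex and non-empty, so $W$ is contractible by
\eqref{lemma:schedules}.  Partitioning occurrences by steps gives a
functor $\widetilde C\ra W$.  A morphism of $W$ lifts uniquely given a
lift of its source, by the definition of refinement.  It also lifts
uniquely given a lift of its target, by repeated use of
\eqref{lemma:merge}.  So this functor is a covering, and each component
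of $\widetilde C$ is isomorphic to $W$.

Thus the nerve of $C$ is covered by a finite contractible complex.  The
degree of this covering divides the Euler characteristic of the
covering space, which is $1$.  Hence $C\cong W$.
\end{proof}

It follows that $F(P)$ is defined for every round $4$-computad $P$, and
that \eqref{prop:resolution} applies to it.

\section{The computad $U$}

\subsection{The generators}
\label{subsec:generators}

We write all composites in diagrammatic order, using $*_i$ for
composition along $i$-cells, and juxtaposition for $*_2$.  The computad
$U$ has three objects $0,1,2$, three $1$-generators
\[
u\colon0\ra1,\qquad v\colon1\ra2,\qquad f\colon0\ra2,
\]
and four $2$-generators
\[
\lambda\colon u\Rightarrow u,\qquad \mu\colon v\Rightarrow v,\qquad
\alpha\colon f\Rightarrow u*_0v,\qquad \beta\colon u*_0v\Rightarrow f.
\]
It has six $3$-generators, each an endomorphism of a round $2$-cell:
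\[
A\ \text{of}\ \alpha*_1(\lambda*_0\mu),\qquad
B\ \text{of}\ (\lambda*_0\mu)*_1\beta,\qquad
D,E\ \text{of}\ \lambda*_1\lambda,\qquad
H,J\ \text{of}\ \lambda .
\]

Consider endomorphisms of $\lambda*_1\lambda*_1\lambda$.  Write $D_1$ and
$D_2$ for $D$ applied to the first two and to the last two faces, and
similarly for $E$.  Write $H$ and $J$ for these generators applied to
the middle face.  The four $4$-generators of $U$ are
\begin{align*}
g_0&\colon H\,D_2D_1\longrightarrow D_2D_1\,H, &
g_1&\colon D_1D_2\,J\longrightarrow J\,D_2D_1,\\
g_2&\colon D_2D_1\,J\longrightarrow J\,D_1D_2, &
g_3&\colon E_1E_2\,J\longrightarrow J\,E_1E_2 .
\end{align*}
Each of these sources and targets replaces all three faces and both
interior edges of $\lambda*_1\lambda*_1\lambda$.  So $U$ is round.

We call $H$ and $J$ \dfn{heads}, and the products $D_1D_2$, $E_1E_2$ and
$D_2D_1$ \dfn{contacts}.  The first two contacts are \dfn{closed}, and
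the third is \dfn{open}.  Each $4$-generator moves a head across a
contact, changing the contact from an \dfn{initial form} to a
\dfn{final form}.

\subsection{Heaps}

Fix $m\geq0$, and consider the $2$-cell
\[
\Gamma=\alpha*_1\bigl((\lambda_0*_1\dots*_1\lambda_{2m+2})*_0\mu\bigr)
*_1\beta\colon f\Rightarrow f,
\]
where the $\lambda_j$ are copies of $\lambda$.  Its faces
$\alpha,\lambda_0,\dots,\lambda_{2m+2},\beta,\mu$ form a ring around the
vertex $1$.

A \dfn{piece} for $U^{(k)}$ is a $3$-generator of $U^{(k)}$ together with
a subdisk of $\Gamma$ which is a copy of its source.  Its \dfn{support}
is the set of faces of this subdisk.  Each of $A$ and $B$ can be placed
in just one way, with supports
\[
\{\mu,\alpha,\lambda_0\}\qquad\text{and}\qquad
\{\lambda_{2m+2},\beta,\mu\}.
\]
The heads can be placed on any $\lambda_j$, the generators $D$ and $E$ on
any two consecutive $\lambda_j$, and the new generators $g_i^j$ on any
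three.

A \dfn{heap} is a finite set of vertices labelled by pieces, together
with an acyclic orientation of the graph which joins two vertices when
their supports meet.  We take heaps up to isomorphism.  They have no
non-trivial automorphisms, since vertices with the same label are
linearly ordered.  The product of two heaps is their disjoint union,
with new edges directed from the first to the second.  Heaps form the
monoid generated by the pieces, subject to the relations that pieces
with disjoint supports commute \cite{Vie86}.

\begin{lemma}\label{lemma:heaps}
The monoid of $3$-cells $\Gamma\ra\Gamma$ in $\St(U^{(k)})$ is the monoid
of heaps of pieces for $U^{(k)}$.
\end{lemma}
\begin{proof}
We apply \eqref{prop:resolution}(1) to the round $3$-computad
$Q=U^{(k)}$.  All $3$-generators of $Q$ are endomorphisms, so the
component of $S_Q(f,f)$ containing $\Gamma$ has only one vertex.  By
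\eqref{lemma:erase}, its edges are the sets of pieces with pairwise
disjoint supports.  Its $2$-simplices are the decompositions of such a
set into two subsets.  The resulting presentation of the homotopy
category is equivalent to the above presentation of the monoid of
heaps.
\end{proof}

Thus the simplices of $S_U(\Gamma,\Gamma)$ are heaps.  The support of a
piece $g_i^j$ does not depend on $j$, so $S_U(\Gamma,\Gamma)$ is of
cubical type, the occurrences being the vertices labelled by some
$g_i^j$.

A \dfn{redex} in a heap $x$ of pieces for $U^{(0)}$ is a set of three
vertices which, with the induced orientation, is a copy of some
$s(g_i)$ placed on three consecutive $\lambda_j$.

\begin{lemma}\label{lemma:contract}
The steps of $S_U(\Gamma,\Gamma)$ with source $x$ correspond to the sets
of pairwise disjoint redexes in $x$ such that contracting each redex to
a vertex creates no directed cycle.
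\end{lemma}
\begin{proof}
The source of a step $e$ is obtained by replacing each vertex labelled
$g_i^1$ by a copy of $s(g_i)$.  The new vertices inherit the orientation
of their edges to all the others.  The support of $g_i^1$ is the union
of the supports of the three pieces in $s(g_i)$.  So $e$ is recovered
from its source by contracting these redexes, and the contraction is
acyclic.

Conversely, an acyclic contraction has no cycles of length two.  It
therefore gives a single orientation to each pair of vertices whose
supports meet, and so defines a step with source $x$.
\end{proof}

\subsection{Programs}

We now pick out some particular heaps.  Fix $r\geq0$.  We will have
\dfn{columns} $i=0,\dots,m$ and \dfn{rows} $\rho=0,\dots,r$; let $G$ be
the set of pairs $(i,\rho)$.  A \dfn{program} consists of
\begin{enumerate}
\item[(i)] a head $H$ or $J$ for each column, that of column $0$ being
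  $H$, and
\item[(ii)] a $4$-generator for each $(i,\rho)\in G$, which is $g_0$ if
  the head of column $i$ is $H$, and is one of $g_1,g_2,g_3$ otherwise.
\end{enumerate}
The generator assigned to $(i,\rho)$ determines an initial and a final
form for a contact, which we place on
$\lambda_{2i},\lambda_{2i+1},\lambda_{2i+2}$.  Call its two pieces $d_i$ and
$d_i'$, with supports $\{\lambda_{2i},\lambda_{2i+1}\}$ and
$\{\lambda_{2i+1},\lambda_{2i+2}\}$.

Suppose that a form has been chosen for each contact of row $\rho$.  The
heap of this row has vertices
\[
A,\ d_0,\ d_0',\ d_1,\ d_1',\ \dots,\ d_m,\ d_m',\ B .
\]
Two of these have overlapping supports exactly when they are adjacent
in the cyclic order shown.  We orient the edges by
\[
B\ra A\ra d_0,\qquad d_i'\ra d_{i+1},\qquad d_m'\ra B,
\]
together with $d_i\ra d_i'$ if the contact in column $i$ is closed, and
$d_i'\ra d_i$ if it is open.  The contacts of column $0$ are open in
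both forms, so this orientation is acyclic.

A \dfn{state} is a tuple $p\in\{0,\dots,r+1\}^{m+1}$.  We regard the head
of column $i$ as lying between rows $p_i-1$ and $p_i$.  A head $H$ starts
at $p_i=0$ and travels up to $r+1$, while a head $J$ starts at $r+1$ and
travels down to $0$.  In the state $p$, a contact has its final form if
the head of its column has passed it, and its initial form otherwise.

Let $x_p$ be the product of the heaps of rows $0,\dots,r$, with the head
of column $i$ placed on $\lambda_{2i+1}$ and inserted between rows
$p_i-1$ and $p_i$.  The heap $x_p$ determines $p$.  Write $x$ and $y$ for
the heaps of the starting state and the finishing state.

Let $I$ be a set of columns whose heads have not finished in the state
$p$.  Say that $I$ is \dfn{admissible} at $p$ if every row contains an
open contact which is not the next contact of a head in $I$.

\begin{lemma}\label{lemma:steps}
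The steps with source $x_p$ correspond to the sets $I$ which are
admissible at $p$.  The target of such a step is $x_{p'}$, where $p'$ is
obtained by advancing each head in $I$ by one row.
\end{lemma}
\begin{proof}
We use \eqref{lemma:contract}.  Every redex contains a head, say that of
column $i$, and all three of its vertices have $\lambda_{2i+1}$ in their
support.  The vertices of $x_p$ with this property are linearly
ordered; they are the head and the contacts of column $i$.  If the
contraction is to be acyclic, the three vertices must be consecutive
in this order.  So the redex consists of the head and the next contact
in its direction of travel.  This contact has its initial form, so we
do obtain a redex, for the generator prescribed by the program and for
no other.  Redexes of this kind in different columns are disjoint.

Contract these redexes for the columns in a set $I$.  Give height $\rho$
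to the vertices of row $\rho$, including the contracted ones, and height
$p_i-\frac12$ to each remaining head.  Then every edge either increases
height, or joins two vertices of the same row.  Thus a directed cycle
must lie in a single row.  After contraction each row is still a
circle, and all its edges point the same way around the circle except
those of the uncontracted open contacts.  So there is no directed cycle
exactly when $I$ is admissible.

The target is obtained by replacing each contracted vertex by the target
of its generator.  This moves the head across the contact and puts the
contact in its final form, which gives $x_{p'}$.
\end{proof}

\begin{prop}\label{prop:program}
For any program, $\Ch(x,y)$ is a finite poset, and $F(U)(x,y)$ is
equivalent both to its nerve and to the open set $\Omega\subseteq\R^G$
of schedules $\tau$ satisfying the following conditions.
\begin{enumerate}
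\item[(a)] If the head of column $i$ is $H$, then
  $\tau_{i,0}<\dots<\tau_{i,r}$.  If it is $J$, then
  $\tau_{i,r}<\dots<\tau_{i,0}$.
\item[(b)] For each row $\rho$ there is a column $i$ such that either
  $\tau_{0,\rho}<\tau_{i,\rho}$ and the initial form of $(i,\rho)$ is
  open, or $\tau_{i,\rho}<\tau_{0,\rho}$ and its final form is open.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{prop:resolution} and \eqref{prop:chains}, the space
$F(U)(x,y)$ is the nerve of $\Ch(x,y)$.  By \eqref{lemma:steps}, a chain
from $x$ to $y$ is a sequence of non-empty admissible sets which carries
each head across every row.  Such a chain is determined by the ordered
partition of $G$ recording the step at which each contact is crossed,
and refinements of chains are refinements of partitions.

Condition (a) says that an ordered partition describes a possible motion
of the heads.  The admissibility condition for row $\rho$ is automatic,
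using the contact in column $0$, except at the step which crosses
$(0,\rho)$.  At that step it is condition (b).  Now apply
\eqref{lemma:schedules}.
\end{proof}

\section{Universality and undecidability}

\subsection{The hexagon}

Take $m=2$ and $r=0$, with all three heads equal to $H$.  Then $\Omega$
is the complement in $\R^3$ of the line $\tau_0=\tau_1=\tau_2$, so that
$F(U)(x,y)\simeq S^1$.  The poset $\Ch(x,y)$ is a subdivided hexagon.
Its six corners are the orders in which the three heads can move, and
its sides are the interchanges between them.

\begin{cor}\label{cor:hexagon}
Let $X$ be the free weak $5$-category on $U$.  The above hexagon of
interchanges does not commute in $X$.  In particular, the canonical
functor $F(U)\ra X$ does not factor through $\St(U)$.
\end{cor}
\begin{proof}
The category $X(x,y)$ is the fundamental groupoid of $F(U)(x,y)$, in
which the hexagon has infinite order.  On the other hand,
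$\St(U)(x,y)$ is a set.
\end{proof}

\subsection{The program of a simplicial complex}

Let $K$ be a simplicial complex with vertex set $\{1,\dots,m\}$, and let
$\sigma_1,\dots,\sigma_r$ be its minimal non-faces.  Give column $0$ the
head $H$, and all other columns the head $J$.  For $i\geq1$, assign to
$(i,\rho)$ the generator
\[
\begin{cases}
g_1\ \text{(closed, becoming open)} & \text{if $\rho=0$,}\\
g_2\ \text{(open, becoming closed)} & \text{if $\rho\geq1$ and $i\in\sigma_\rho$,}\\
g_3\ \text{(always closed)} & \text{if $\rho\geq1$ and $i\notin\sigma_\rho$.}
\end{cases}
\]
Condition (b) of \eqref{prop:program} then takes the following form.
\begin{enumerate}
\item[(b$_0$)] There is an $i\geq1$ with $\tau_{i,0}<\tau_{0,0}$.
\item[(b$_\rho$)] For $\rho\geq1$, there is a $j\in\sigma_\rho$ with
  $\tau_{j,\rho}>\tau_{0,\rho}$.
\end{enumerate}

\begin{proof}[Proof of \eqref{thm:universal}]
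The cells $x$ and $y$ of this program are computable from $K$, and by
\eqref{prop:program} it remains to show that $\Omega\simeq K$.  By (b$_0$),
the open sets
\[
\Omega_i=\{\,\tau\in\Omega\mid\tau_{i,0}<\tau_{0,0}\,\},
\qquad i=1,\dots,m,
\]
cover $\Omega$.  For a non-empty set $I$ of vertices, let
$\Omega_I=\bigcap_{i\in I}\Omega_i$.  If $\tau\in\Omega_I$ and $i\in I$,
then (a) gives
\[
\tau_{i,\rho}\leq\tau_{i,0}<\tau_{0,0}\leq\tau_{0,\rho}
\qquad\text{for all $\rho$.}
\]
Therefore any index $j$ which satisfies (b$_\rho$) lies outside $I$.  In
particular, $\Omega_I$ is empty if $I$ contains some $\sigma_\rho$, that
is, if $I$ is not a face of $K$.

Suppose that $I$ is a face.  Choose a schedule $\tau^*$ satisfying (a),
in which the heads in $I$ finish before the head of column $0$ starts,
and the remaining heads $J$ start after it finishes.  Each $\sigma_\rho$
has an element outside $I$, so $\tau^*\in\Omega_I$.  Now let
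$\tau\in\Omega_I$ be arbitrary.  The inequalities (a), and the
inequalities $\tau_{i,0}<\tau_{0,0}$ for $i\in I$, hold along the segment
from $\tau$ to $\tau^*$.  For each $\rho\geq1$, an index $j$ which
satisfies (b$_\rho$) at $\tau$ lies outside $I$.  It therefore satisfies
(b$_\rho$) at $\tau^*$, and so along the whole segment.  Thus $\Omega_I$
is star-shaped about $\tau^*$.

The $\Omega_i$ therefore form an open cover of $\Omega$ with nerve $K$,
all of whose non-empty intersections are contractible.  The nerve
theorem gives $\Omega\simeq K$.
\end{proof}

\subsection{Diagrams of interchanges}

Let $X$ again be the free weak $5$-category on $U$, and let $x,y$ be
parallel $3$-cells.  A chain from $x$ to $y$ presents a $4$-cell of $X$
as a composite.  A refinement presents an invertible $5$-cell, namely
the instance of the interchange law which compares applying some
generators at once with applying them in turn.  By a \dfn{diagram of
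interchanges} we mean a closed zigzag of refinements.  This is a finite
combinatorial object.  It \dfn{commutes} if the composite of the
corresponding $5$-cells and their inverses is an identity.

\begin{proof}[Proof of \eqref{thm:undecidable}]
Statement (1) is clear for $n\leq1$, and otherwise follows from
\eqref{thm:dim-three} and \eqref{prop:resolution}(2).

For the remaining statements, let $x,y$ be the $3$-cells associated to a
finite connected complex $K$.  The category $X(x,y)$ is the fundamental
groupoid of the finite poset $\Ch(x,y)$, whose nerve is equivalent to
$K$.  Thus a diagram of interchanges commutes if and only if it
represents the trivial element of $\pi_1K$.

By the Novikov--Boone theorem \cite[Ch.~12]{Rot95}, there is a finitely
presented group with unsolvable word problem.  Take $K$ to have this
fundamental group, and fix a based diagram of interchanges representing
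each of its generators.  Concatenation turns a word in the generators
into a diagram of interchanges, which commutes if and only if the word
is trivial.  This proves (2).

Finally, a finite presentation of a group effectively determines a
finite connected simplicial complex $K$ with that fundamental group, and
hence a pair $x,y$.  All diagrams of interchanges between $4$-cells
$x\ra y$ commute if and only if the group is trivial.  This is
undecidable by the Adian--Rabin theorem \cite[Ch.~12]{Rot95}, which
proves (3).
\end{proof}

\end{document}
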